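\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}

\title{The blow-down profile for the Landau-Coulomb equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
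We determine how the Landau-Coulomb equation blows down a concentrated bump. For a narrow Maxwellian of mass $\delta^\alpha$ and temperature $\delta$ on top of the unit Maxwellian, we extend a theorem of Gualdani and Winter from $\frac14<\alpha<\frac12$ to all $\alpha\ge0$, with bounds of optimal order. We then allow the bump and the background to be arbitrary. Under one scale-invariant condition, the bump turns into a Maxwellian whose temperature is given by an explicit formula, and the constants in the error estimate are absolute. In particular, this describes the blow-down of every atom of a finite measure. The main tools are a localized entropy inequality and test functions that follow the friction exerted by the bump.
\end{abstract}

\section{Introduction}

In this paper, we identify the profile with which the spatially homogeneous Landau-Coulomb equation
\begin{equation}\label{eq:landau}
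\partial_tF=Q(F,F),\qquad F(0,v)=F_{in}(v),\qquad v\in\R^3,
\end{equation}
removes a concentration of mass. The collision operator is
\[
Q(G,H)=\nabla\cdot\big(A[G]\nabla H-\nabla a[G]\,H\big)=A[G]:\nabla^2H+GH,
\]
where $A[G]=K*G$, $a[G]=\Tr A[G]$, $K(z)=\Pi(z)/(8\pi|z|)$, and $\Pi(z)$ is the projection onto $z^\perp$. We call $F_{in}$ \emph{admissible} if it is a nonzero, nonnegative Schwartz function lying below some Maxwellian. By the theorem of Guillen and Silvestre \cite[Theorem 1.2]{GS}, such a datum has a unique global smooth solution, which decays rapidly and is positive for $t>0$.

Much is now known about the regularization of rough data. Well-posedness has been studied in $L^{3/2}$ \cite{GGL} and near $H^{-1/2}$ \cite{HJL}. Finite entropy and enough moments produce finite Fisher information \cite{Ji,DGGL}. Recently Xu \cite{Xu} bounded $F$ at positive times in terms of mass, energy and entropy alone. These results give upper bounds, which degenerate when the entropy is large, and they do not describe the shape of the solution.

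That shape was studied by Gualdani and Winter \cite{GW} for the data
\begin{equation}\label{eq:data}
F_{in}=\M+m\M_\delta,\qquad \M_\theta(v)=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta},\qquad \M=\M_1,
\end{equation}
with $m=\delta^\alpha$, $\alpha\in(\frac14,\frac12)$ and $\delta$ small. They compare the bump with a Maxwellian of temperature
\[
T(t)=\delta+2c_0t,\qquad c_0=\tfrac13a[\M](0)=\tfrac13(2\pi)^{-3/2}.
\]
With $\|f\|_{L^2_\M}^2=\int f^2\M^{-1}$, their main theorem gives $\|F-\M\|_{L^2_\M}\le C\delta^{\alpha-1/4}$ at a time of order one. Afterwards $F$ converges to equilibrium at a stretched exponential rate, with the same prefactor.

We go beyond this theorem in three ways:
\begin{enumerate}
\item for the data \eqref{eq:data}, we remove the relation between $m$ and $\delta$ and obtain bounds of optimal order;
\item we prove a blow-down law for bumps of any shape in any background;
\item for smooth backgrounds, we identify the parameter that selects the profile.
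\end{enumerate}

\begin{theorem}\label{thm:sharp}
For every $m_1>0$ there is $C>0$ with the following property. Let $0<m\le m_1$ and $0<\delta\le1$, let $F$ solve \eqref{eq:landau}, \eqref{eq:data}, and write $F=\M+m\M_{T(t)}+f$. Then for $0\le t\le1$ and $1\le p\le\infty$,
\begin{gather}
\|f(t)\|_{L^p}\le C\,m\,t\,T(t)^{-\frac32(1-\frac1p)},\label{eq:main1}\\
m\le\|F(t)-\M\|_{L^2_\M}\le C\,m\,T(t)^{-3/4}.\label{eq:main2}
\end{gather}
Conversely, $\|f(t)\|_{L^1}\ge mt/C$ whenever $T(t)\le1/C$. Finally, there are absolute constants $m_0,\lambda_0>0$ such that for $m\le m_0$,
\begin{equation}\label{eq:main3}
\|F(t)-\M_{eq}\|_{L^2}\le C\,m\,e^{-\lambda_0t^{2/3}}\quad\text{for }t\ge\tfrac12,\qquad \M_{eq}=(1+m)\M_{\frac{1+m\delta}{1+m}}.
\end{equation}
\end{theorem}

For $m=\delta^\alpha$, the distance to $\M$ at time $\frac12$ is thus exactly of order $\delta^\alpha$, for every $\alpha\ge0$. By \eqref{eq:main1}, the error relative to the bump is $O(t)$ in every $L^p$. The profile in \cite{GW} carries an extra factor $e^{2\M(0)t}=1+O(t)$, which does not affect \eqref{eq:main1}.

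The general law has a simple explanation. A cold bump of mass $m$ at the origin slows down the other particles, and the cube of their speed decreases at the rate $3m/4\pi$. This friction law is classical in plasma physics \cite{Tr}. At the time $t$ given by $r^3=3mt/4\pi$, a particle with initial velocity $w$ has handed over to the bump the energy
\[
\Phi_r(w)=|w|^2-\big(|w|^3-r^3\big)_+^{2/3}\simeq\min\big\{|w|^2,\,r^3/|w|\big\}.
\]
The bump should be the Maxwellian that carries the sum of these energies. Our second theorem says that this holds as soon as that Maxwellian is narrow compared with $r$.

\begin{theorem}\label{thm:general}
There are absolute constants $\eps_0,C>0$ with the following property. Let $F$ solve \eqref{eq:landau} with an admissible datum, and let $B$ be a ball of radius $r$ on which $F_{in}$ has positive mass. Set
\[
m=\int_BF_{in},\qquad u=\frac1m\int_BwF_{in},\qquad t=\frac{|B|}m,\qquad \theta=\frac1{3m}\int_{\R^3}\Phi_r(w-u)F_{in}(w)\,dw .
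\]
If $u$ lies in the concentric ball $\frac12B$ and $\theta\le\eps_0r^2$, then
\[
\|F(t)-m\M_\theta(\cdot-u)\|_{L^1(2B)}\le C\,m\,(\theta/r^2)^{1/200}.
\]
\end{theorem}

No symmetry is assumed, and the constants do not depend on the total mass, energy or entropy, or on any ellipticity bound. The theorem therefore applies to approximations of arbitrary measures.

\begin{corollary}\label{cor:atom}
Let $m>0$, and let $\nu\neq0$ be a finite nonnegative measure with $\nu(\{0\})=0$. Let $F^n$ be solutions whose admissible data converge narrowly to $\nu$ plus a Dirac mass $m$ at the origin. Set $r(t)=(3mt/4\pi)^{1/3}$ and $T_\nu(t)=\frac1{3m}\int\Phi_{r(t)}\,d\nu$. Then
\[
\lim_{t\to0}\ \limsup_{n\to\infty}\ \|F^n(t)-m\M_{T_\nu(t)}\|_{L^1(B_{r(t)})}=0 .
\]
\end{corollary}

As $t\to0$ we have $T_\nu(t)/t\to\frac1{6\pi}\int|w|^{-1}d\nu$, which equals $2c_0$ for $\nu=\M$. When this integral diverges, the blow-down is faster than diffusive. For a density $|w|^{-b}$ near the origin, $T_\nu\simeq t\log(1/t)$ if $b=2$, and $T_\nu\simeq t^{(5-b)/3}$ if $2<b<3$.

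The last theorem shows that a condition like $\theta\ll r^2$ is needed. We write $\cN_\Sigma$ for the centered Gaussian density with covariance $\Sigma$.

\begin{theorem}\label{thm:dichotomy}
Fix admissible $G_{in}$ and $\rho$ with $\int(1,v,|v|^2)\rho=(1,0,3)$. Let $\rho_\delta=\delta^{-3/2}\rho(\cdot/\sqrt\delta)$ and $A_0=A[G_{in}](0)$. Let $\bar F$ and $F$ be the solutions with data $G_{in}$ and $G_{in}+m\rho_\delta$. Consider a sequence of parameters with $0<m\le1$ and $\delta,t\to0$, and put $\kappa=mt(\delta+t)^{-3/2}$. Then
\[
\|F(t)-\bar F(t)-mP\|_{L^1(\R^3)}=o(m),\qquad
P=\begin{cases}\M_{\delta+\frac23t\Tr A_0}&\text{if }\kappa\to\infty,\\ \rho_\delta*\cN_{2tA_0}&\text{if }\kappa\to0.\end{cases}
\]
\end{theorem}

For $m=\delta^\alpha$, the first regime occurs exactly in the supercritical range $\alpha<\frac12$. For the data \eqref{eq:data} the two profiles coincide.

\begin{remark}
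The exponent $1/200$ is not optimized, and Theorem~\ref{thm:general} is proved in $L^1$ only. Apart from the data \eqref{eq:data}, we do not describe the crossover $\kappa\simeq1$. Throughout, $C$ and $c$ are positive constants whose value may change, and $X\simeq Y$ means $cY\le X\le CY$.
\end{remark}

Several ideas come from earlier work. The splitting into a near field and a far field is that of \cite{GW}, although we use none of the estimates there. The control of close encounters by the entropy dissipation goes back to Villani \cite{V}, and the coercivity of the dissipation to Desvillettes \cite{D}. Localized entropies were used by Golse, Imbert, Ji and Vasseur \cite{GIJV}. Lemma~\ref{lem:DV} is a form of an inequality of Desvillettes and Villani \cite{DV}. The main new point is that ellipticity is recovered from the dissipation itself, with a loss that is polynomial in $\theta/r^2$. An entropy estimate sees only the logarithm of this loss.

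\section{Setup and outline of the proofs}

\subsection{Two-scale splitting}

Let $F_{in}=G_{in}+H_{in}$ with both parts admissible. Following \cite{GW}, we write $F=G+H$, where
\begin{equation}\label{eq:split}
\partial_tG=A[F]:\nabla^2G+G^2,\qquad \partial_tH=Q(F,H)+GH,
\end{equation}
with data $G_{in}$ and $H_{in}$. Since $F$ solves the first equation as well, comparison gives $0\le G\le F$. So $G$ and $H$ exist globally, are smooth and rapidly decaying, and are positive for $t>0$.

\begin{lemma}\label{lem:split}
Let $\bar F$ be the solution with datum $G_{in}$, and let $g=G-\bar F$ and $m=\int H_{in}$. For $t\le\min\{1,(2\|G_{in}\|_{L^\infty})^{-1}\}$,
\[
G\le2\|G_{in}\|_{L^\infty},\qquad m\le\int H\le me^{Ct},\qquad \|g\|_{L^1}+\|g\|_{L^2}\le Cmt,
\]
where $C$ depends only on $G_{in}$.
\end{lemma}

\begin{proof}
The first bound follows by comparison with $y'=y^2$, and the second from $\frac d{dt}\int H=\int GH$. Next,
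\begin{equation}\label{eq:g}
\partial_tg=A[F]:\nabla^2g+(G+\bar F)g+A[g+H]:\nabla^2\bar F,\qquad g(0)=0.
\end{equation}
Let $p\in\{1,2\}$. Since $\nabla\cdot\nabla\cdot A[F]=-F$, the first term contributes at most $\int A[F]:\nabla^2|g|^p\le0$ to $\frac d{dt}\int|g|^p$. Since $|z|^{-1}\in L^p_{loc}$, Minkowski's inequality bounds the $L^p$ norm of the last term by $C\|g+H\|_{L^1}$. We apply Gronwall's lemma, first with $p=1$ and then with $p=2$.
\end{proof}

For Theorem~\ref{thm:sharp}, we compare $H$ with a Maxwellian in relative entropy, where the large term $Q(H,H)$ has a good sign. A barrier then turns the result into a pointwise bound (Section~\ref{sec:max}). For Theorem~\ref{thm:general}, the far field has no useful bound, so we work with $F$ itself (Section~\ref{sec:gen}). We first bound a localized entropy dissipation, and use this bound to justify the friction law, which gives the energy of the bump. At a time when the dissipation is small, the bump is nearly Maxwellian. The almost monotonicity of the localized entropy carries this information to the final time.

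\subsection{Preliminaries}

We write $\jb v=(1+|v|^2)^{1/2}$, $z=v-w$, $\xi=\nabla\log F$ and $|X|_K^2=X\cdot K(z)X$. A star denotes evaluation at $w$. Integrations by parts are justified by rapid decay. Identities that contain $\log F$ are obtained as limits with $\log(F+1/n)$, using that $|\nabla F|^2/F$ decays rapidly. The weak form of $Q$ is
\begin{gather}
\int Q(F,F)\varphi=-\frac12\iint FF_*(\xi-\xi_*)\cdot K(z)(\nabla\varphi-\nabla\varphi_*)=\frac12\iint FF_*\,\cL\varphi,\label{eq:weak}\\
\cL\varphi(v,w)=K(z):(\nabla^2\varphi+\nabla^2\varphi_*)-\frac{z\cdot(\nabla\varphi-\nabla\varphi_*)}{2\pi|z|^3}.\notag
\end{gather}
Since $K(z)z=0$, the two double integrals remain equal when both are restricted to $|z|<\ell$. The operator $\cL$ annihilates $1$, $v_i$ and $|v|^2$. If $\varphi$ is radial and vanishes near the origin, then
\begin{equation}\label{eq:friction}
\cL\varphi(v,0)=-\frac{\partial_{|v|}\varphi}{4\pi|v|^2}.
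\end{equation}

For radial $\phi$, the matrix $A[\phi](v)$ has an eigenvalue $\lambda[\phi]$ in the direction of $v$ and the double eigenvalue $\frac12(a[\phi]-\lambda[\phi])$. Here (see \cite{GG})
\begin{equation}\label{eq:radial}
a[\phi](v)=\frac1{4\pi}\int\frac{\phi(w)\,dw}{\max\{|v|,|w|\}},\qquad
\lambda[\phi](v)=\frac1{12\pi}\int\frac{|w|^2\phi(w)\,dw}{\max\{|v|,|w|\}^3}.
\end{equation}
In particular $|A[\phi]|+|v||\nabla a[\phi]|\le C\|\phi\|_{L^1}/|v|$. If $\phi\ge0$, then $\lambda[\phi]$ is the smallest eigenvalue.

We use Pinsker's inequality for nonnegative functions in the form
\begin{equation}\label{eq:pinsker}
\|\phi-\psi\|_{L^1}^2\le C(\|\phi\|_{L^1}+\|\psi\|_{L^1})\int\Big(\phi\log\frac\phi\psi-\phi+\psi\Big).
\end{equation}
We also use local boundedness for parabolic equations \cite{AS}, with the $L^2$ norm lowered to $L^1$ by the usual interpolation. Let $\partial_s\phi=\nabla\cdot(\mathcal A\nabla\phi)+b\cdot\nabla\phi+V\phi+S$ in $(-1,0]\times B_{2R}$, with $\mathcal A$ uniformly elliptic and $\mathcal A,b,V$ bounded. Then
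\begin{equation}\label{eq:AS}
\sup_{B_R}|\phi(0)|\le C\big(\|\phi\|_{L^1_sL^1_y}+\|S\|_{L^\infty_sL^2_y}\big),
\end{equation}
where $C$ depends only on $R$ and on the bounds for the coefficients.

\section{Estimates for a Maxwellian background}\label{sec:max}

In this section $F_{in}$ is given by \eqref{eq:data}, $G_{in}=\bar F=\M$ and $t\le1$. All functions are radial, and constants may depend on $m_1$. We set
\[
d(t)=\tfrac13a[G(t)](0),\qquad \Theta(t)=\delta+2\int_0^td,\qquad E=m\M_\Theta,\qquad h=H-E.
\]
Since $a[|g|]\le C(\|g\|_{L^1}+\|g\|_{L^2})$, Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:Theta}
|d-c_0|\le Cmt,\qquad |\Theta-T|\le Cmt^2.
\end{equation}
As $\partial_tE=d\,\Delta E$, we have
\[
Q(G,E)+GE-\partial_tE=\Xi E,\qquad \Xi=(\lambda[G]-d)\frac{|v|^2}{\Theta^2}+\frac{3d-a[G]}\Theta+2G.
\]
By \eqref{eq:radial} and $0\le G\le C$, both $d-\lambda[G]$ and $3d-a[G]$ lie between $0$ and $C|v|^2$. Hence
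\begin{equation}\label{eq:Xi}
-C|v|^4/\Theta^2\le\Xi\le C(1+|v|^2/\Theta).
\end{equation}

\subsection{Estimate of the near field in entropy}

\begin{lemma}\label{lem:L1}
For $t\le1$ we have $\|h(t)\|_{L^1}\le Cmt$.
\end{lemma}

\begin{proof}
Let $q=H/E$ and $\mathcal R=\int(H\log q-H+E)$, so that $\mathcal R(0)=0$ and
\[
\mathcal R'=\int\big(Q(H,H)+Q(G,H)+GH\big)\log q-\int(q-1)\partial_tE.
\]
Since $\log E$ is a collision invariant, $\int Q(H,H)\log q\le0$. Integration by parts gives
\[
\int Q(G,H)\log q=-\int\frac Eq\,\nabla q\cdot A[G]\nabla q+\int(q-1)Q(G,E).
\]
Therefore $\mathcal R'\le\int h\,\Xi+\int G(H\log q-H+E)\le\int h\,\Xi+C\mathcal R$. For all real $y$,
\[
hy\le(H\log q-H+E)+E(e^y-1-y),\qquad e^y-1-y\le y^2e^{y_+}.
\]
Fix $t_*\le1$ and take $y=ct_*\Xi$ with $c$ small. By \eqref{eq:Xi}, $\int Ey^2e^{y_+}\le Cmt_*^2$. Thus $\mathcal R'\le C\mathcal R/t_*+Cmt_*$, and $\mathcal R(t_*)\le Cmt_*^2$. We conclude with \eqref{eq:pinsker}.
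\end{proof}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:pointwise}
There is $t_0>0$, depending only on $m_1$, such that for $t\le t_0$,
\[
|h|\le Cmt(\Theta+|v|^2)^{-3/2},\qquad |g|\le CmtT^{-1/2}.
\]
\end{lemma}

\begin{proof}
We take $t_0$ so small that $|d-c_0|\le c_0/2$; in particular $\Theta\simeq T$. From \eqref{eq:split} and $Q(E,E)=0$,
\[
\partial_th=A[F]:\nabla^2h+Vh+S,\qquad V=2G+2E+h,\qquad S=A[h]:\nabla^2E+\Xi E.
\]
Lemma~\ref{lem:L1}, \eqref{eq:radial} and \eqref{eq:Xi} give
\begin{equation}\label{eq:S}
|S|\le Cm\Theta^{-3/2}e^{-|v|^2/4\Theta}\Big(1+\frac{mt}{|v|\Theta}\Big).
\end{equation}
Let $t'\le t_0$ be maximal such that
\begin{equation}\label{eq:booth}
|h|\le\frac m{8\pi}(\Theta+|v|^2)^{-3/2}\quad\text{on }[0,t'].
\end{equation}
Then $t'>0$ by continuity. On $[0,t']$ we have $H\le Cm\Theta^{-3/2}$. Together with $\int H\le Cm$, this gives $a[H]\le Cm\Theta^{-1/2}$ and $|\nabla a[H]|\le Cm\Theta^{-1}$. Let $R$ be a large constant, to be fixed below.

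\emph{Inner region.} We claim that
\begin{equation}\label{eq:inner}
|h(t,v)|\le C_R\,mt\,\Theta^{-3/2}\qquad\text{for }t\le t',\ |v|\le R\sqrt\Theta.
\end{equation}
Fix $t$, write $\Theta=\Theta(t)$, and put $\tau=\Theta/(1+m\Theta^{-1/2})$. For $(t-\tau)_+\le s\le t$ we have $\Theta(s)\simeq\Theta$ and $|V|\le C/\tau$.

If $t\le\tau$, we use $a[|h|]\le C\Theta\|h\|_{L^\infty}+C\Theta^{-1/2}\|h\|_{L^1}$ and $mt\Theta^{-3/2}\le1$. They give $|S|\le C\|h\|_{L^\infty}/\tau+Cm\Theta^{-3/2}$, and \eqref{eq:inner} follows from the maximum principle on $[0,t]$.

If $t>\tau$, we pass to the variables $y=v/\sqrt\Theta$ and $(s-t)/\tau$. The diffusion matrix becomes $\tau A[F]/\Theta$, which is bounded. For small $t_0$, the function $G$ has mass at least $c$ in $\{1\le|w|\le2\}$, and $H$ has mass at least $cm$ in $\{\sqrt\Theta\le|w|\le2\sqrt\Theta\}$. By \eqref{eq:radial}, the diffusion matrix is therefore at least $c_R\Id$ for $|y|\le2R$. The drift $\tau\Theta^{-1/2}\nabla a[F]$ of the divergence form and the potential $\tau V$ are bounded. Finally $\|h\|_{L^1_y}\le Cmt\Theta^{-3/2}$ and $\tau|S|\le Cmt\Theta^{-3/2}(1+|y|^{-1})$. So \eqref{eq:inner} follows from \eqref{eq:AS}.

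\emph{Outer region.} For $|v|\ge R\sqrt{\Theta(t)}$ we use the barrier $\Psi=Nmt|v|^{-3}$, which satisfies
\[
A[F]:\nabla^2\Psi=(15\lambda[F]-3a[F])\,|v|^{-2}\,\Psi.
\]
We choose $R$ large and $t_0$ small. By \eqref{eq:radial} and Lemma~\ref{lem:L1},
\[
15\lambda[H]-3a[H]\le\frac{15m\Theta}{4\pi|v|^3}-\frac{3m}{4\pi|v|}\int_{B_R}\M+\frac{Cmt}{|v|}\le-\frac m{2\pi|v|}.
\]
By \eqref{eq:booth}, $2E+|h|\le m/(4\pi|v|^3)$. Since $|v|^2\ge R^2c_0t$, also $15\lambda[G]|v|^{-2}+2G\le1/(2t)$. Hence
\[
(\partial_t-A[F]:\nabla^2-V)\Psi\ge\Big(\frac1{2t}+\frac m{4\pi|v|^3}\Big)\Psi=N\Big(\frac m{2|v|^3}+\frac{m^2t}{4\pi|v|^6}\Big).
\]
For large $N$ this dominates $|S|$ by \eqref{eq:S}, and $\Psi\ge|h|$ on $|v|=R\sqrt\Theta$ by \eqref{eq:inner}. The comparison principle gives $|h|\le\Psi$ in the outer region.

We have shown that $|h|\le Cmt(\Theta+|v|^2)^{-3/2}$ on $[0,t']$, with a constant that does not increase when $t_0$ decreases. For small $t_0$ this improves \eqref{eq:booth}, so $t'=t_0$. Finally, $|A[g+H]|\le CmT^{-1/2}$. The maximum principle for \eqref{eq:g} then gives $|g|\le Cm\int_0^tT^{-1/2}\le CmtT^{-1/2}$.
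\end{proof}

\section{Estimates for a general background}\label{sec:gen}

We now place ourselves in the setting of Theorem~\ref{thm:general}. Equation \eqref{eq:landau} is invariant under translations and under $F\mapsto\alpha F(\alpha t,\beta v)$ for $\alpha,\beta>0$. We may thus assume $u=0$ and $m=r=1$. Then $B_{1/2}\subset B\subset B_{3/2}$, the final time is $t_1=4\pi/3$, and $\eps:=\theta$ is small. We denote time by $s$ and put $L=\log(1/\eps)$.

Fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. Fix also a smooth radial $W$, positive away from $0$, equal to $|v|^2$ on $B_{1/2}$ and to $1/|v|$ outside $B_1$. Then $W\simeq\Phi_1$ and $|\chi-\mathbf 1_B|\le CW$. For a large absolute constant $\Lambda$, the bounds
\begin{equation}\label{eq:boot}
\frac\eps\Lambda\le\int WF\le\Lambda\eps,\qquad \Big|\int\chi F-1\Big|+\Big|\int\chi vF\Big|\le\Lambda\eps
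\end{equation}
therefore hold strictly at $s=0$. \emph{In this section we assume \eqref{eq:boot} on an interval $[0,s_*]$ with $s_*\le t_1$.} Constants may depend on $\Lambda$, and $\eps$ is small in terms of $\Lambda$. For $0<\varrho\le1$, \eqref{eq:boot} implies
\begin{equation}\label{eq:mu}
\mu_\varrho:=\int_{|v|\ge\varrho}\frac F{\jb v}\le\frac{C\eps}{\varrho^2},\qquad \Big|\int_{B_\varrho}F-1\Big|\le\frac{C\eps}{\varrho^2},\qquad \int\frac F{\jb v}\le C.
\end{equation}

\subsection{Preparatory estimates}

We split $K=K_1+K_2$ with $K_1(z)=\gamma(|z|)|z|^2\Pi(z)$. Here $\gamma$ is smooth, positive and constant near $0$, and $\gamma(|z|)\le(8\pi|z|^3)^{-1}$ with equality for $|z|\ge\frac14$. Thus $K_2\ge0$ is supported in $|z|\le\frac14$, and $K\le2K_2$ for small $|z|$. The matrix $A_1=K_1*F$ satisfies, by \eqref{eq:mu},
\begin{equation}\label{eq:A1}
|\nabla^jA_1(v)|\le C\int\jb z^{-1}F_*\,dw\le C\jb v,\qquad j=0,1,2.
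\end{equation}
Let $\eta\simeq\jb v^{-1}$ be smooth, with $\eta=1$ on $B_1$ and $|\nabla^j\eta|\le C\jb v^{-1-j}$ for $j=1,2$. Put $\omega=\eta^2$ and $\Omega=c\,\eta\eta_*$, with $c$ so small that $\Omega\le\frac12\min\{\omega,\omega_*\}$ for $|z|\le\frac14$. The localized entropy and dissipation are
\[
\cS=\int\omega(F\log F-F),\qquad J=\int\omega F\,\xi\cdot A_1\xi,\qquad D_2=\frac12\iint\Omega FF_*|\xi-\xi_*|_{K_2}^2,
\]
and we set $\D=1+J+D_2$. Since $\Pi(z):\Pi(e)\ge1$, every nonnegative superposition $M$ of matrices $\Pi(z)$ satisfies
\begin{equation}\label{eq:trace}
M:\Pi(e)\ge\tfrac12\Tr M\qquad\text{for all }e\ne0.
\end{equation}

\begin{lemma}\label{lem:elliptic}
We have
\begin{gather}
A_1(v)\ge c\,\eps^2\D^{-1}\jb v^{-3}\Id\qquad\text{for all }v,\label{eq:ell}\\
\int_{|z|\le1/4}\frac{F_*}{|z|}\,dw\le C\jb v^2\D^{1/2}\qquad\text{for }|v|\ge\tfrac34.\label{eq:pot}
\end{gather}
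\end{lemma}

\begin{proof}
Fix $v$ and a unit vector $e$. Let $Y(w)=\Pi(e)(w-v)$ and $N=\int_{B_1}|Y|^2F$. Then $e\cdot A_1(v)e\ge c\jb v^{-3}N$. We integrate $F\,\nabla\cdot(\chi A_1Y)$ by parts. Using $\nabla Y=\Pi(e)$, \eqref{eq:trace} and \eqref{eq:A1}, we find
\[
\frac12\int\chi F\Tr A_1\le\Big|\int\chi F\,\xi\cdot A_1Y\Big|+C\int_{B_1}F|Y|\le C(\D N)^{1/2}.
\]
The barycenter $\bar u$ of $\chi F$ is $O(\eps)$ by \eqref{eq:boot}. Jensen's inequality gives
\[
\int\chi F\Tr A_1\ge c\iint\chi FF_*\frac{|z|^2}{\jb w^3}\ge c\int F_*\frac{|w-\bar u|^2}{\jb w^3}\,dw\ge c\int WF-C\eps^2\ge c\eps.
\]
Hence $N\ge c\eps^2/\D$, which proves \eqref{eq:ell}.

Now let $|v|\ge\frac34$ and $R=\jb v$. Let $\zeta$ be a cutoff equal to $1$ on $B_{1/4}(v)$ and supported in $B_{3/8}(v)$, and let $M=K_1*(F\mathbf 1_{B_{1/4}})\le A_1$. On the support of $\zeta$ we have $\Tr M\simeq1/R$, $|\nabla M|\le C/R$ and $\omega\simeq R^{-2}$, and the mass of $F$ there is at most $CR$. By \eqref{eq:trace}, the field $X(w)=\zeta M\,(w-v)/|w-v|$ satisfies $\nabla\cdot X\ge c\zeta/(R|z|)-C/R$ on this support. Therefore
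\[
\frac cR\int\frac{\zeta F_*}{|z|}\,dw\le C+\Big|\int F\,\xi\cdot X\Big|\le C+C(R^2J)^{1/2},
\]
which is \eqref{eq:pot}.
\end{proof}

\begin{lemma}\label{lem:logs}
For $0<\varrho\le1$,
\begin{gather}
\cE_\varrho:=\int_{|v|\ge\varrho}\omega F(1+\log^2F)\le C\varrho^{-2}\eps^{1/2}\D^{1/4},\label{eq:E}\\
\int_{|v|\ge\varrho}\omega(F\log F-F)\ge-C\varrho^{-2}\eps^{1/2}.\label{eq:Eminus}
\end{gather}
Moreover $-C\le\cS\le C\log(\D/\eps)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell} and Sobolev's inequality,
\[
\|\jb v^{-5}F\|_{L^3}\le C\int\jb v^{-5}(1+|\xi|^2)F\le C\D^2\eps^{-2}.
\]
H\"older's inequality then gives, for every $\varrho\ge0$,
\[
\int_{|v|\ge\varrho}\omega F^{11/12}\le C\mu_\varrho^{11/12},\qquad
\int_{|v|\ge\varrho}\omega F^{13/12}\le C\mu_\varrho^{23/24}\|\jb v^{-5}F\|_{L^3}^{1/8}\le C\mu_\varrho^{23/24}(\D/\eps)^{1/4}.
\]
We have $F(1+\log^2F)\le C(F^{11/12}+F^{13/12})$ and $F\log F-F\ge-CF^{11/12}$. With \eqref{eq:mu}, this proves \eqref{eq:E}, \eqref{eq:Eminus} and $\cS\ge-C$. The upper bound for $\cS$ follows from Jensen's inequality for $\log F^{1/12}$ and the measure $\omega F\,dv$, whose mass is $1+O(\eps)$.
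\end{proof}

\subsection{Estimate of the localized entropy}

\begin{lemma}\label{lem:entropy}
On $(0,s_*]$ we have $\cS'\le-\frac14\D+C$. Consequently,
\begin{equation}\label{eq:Dint}
\int_s^{s_*}\D\le C\log\frac C{\eps s},\qquad \int_0^{s_*}\D^{1/2}\le CL^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cS'=\int Q(F,F)\,\omega\log F$, and we treat the two kernels separately.

The part of $Q(F,F)$ coming from $K_1$ is $A_1:\nabla^2F-(\nabla\cdot\nabla\cdot A_1)F$. Its contribution is
\[
-J+\int(F\log F-F)\big(A_1:\nabla^2\omega+2(\nabla\cdot A_1)\cdot\nabla\omega\big)-\int\omega F\,\nabla\cdot\nabla\cdot A_1 .
\]
By \eqref{eq:A1} and \eqref{eq:mu}, this is at most $-J+C\cE_1+C$.

The contribution of $K_2$ is $I_1+I_2$, where
\begin{align*}
I_1&=-\frac12\iint FF_*(\xi-\xi_*)\cdot K_2(\omega\xi-\omega_*\xi_*),\\
I_2&=-\frac12\iint FF_*(\xi-\xi_*)\cdot K_2(\log F\,\nabla\omega-\log F_*\nabla\omega_*).
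\end{align*}
With $p=\sqrt{\omega-\Omega}$ and $p_*=\sqrt{\omega_*-\Omega}$, we have the identity
\[
(\xi-\xi_*)\cdot K_2(\omega\xi-\omega_*\xi_*)=\Omega|\xi-\xi_*|^2_{K_2}+|p\xi-p_*\xi_*|^2_{K_2}-(p-p_*)^2\,\xi\cdot K_2\xi_*.
\]
On $|z|\le\frac14$, the function $p-p_*$ vanishes when $z=0$ or $|v|\le\frac34$. Its first and second derivatives are $O(\jb v^{-2})$. Integrating the last term by parts in $v$ and in $w$, we obtain
\[
I_1\le-D_2+C\iint_{|v|\ge3/4,\ |z|\le1/4}\frac{FF_*}{\jb v^4|z|}.
\]
Young's inequality and $|\nabla\omega|^2/\Omega\le C\jb v^{-4}\mathbf 1_{|v|\ge1}$ give
\[
I_2\le\frac12D_2+C\iint_{|v|\ge1,\ |z|\le1/4}\frac{FF_*\log^2F}{\jb v^4|z|}.
\]
By \eqref{eq:pot}, both remainders are at most $C\D^{1/2}\cE_{3/4}$. With \eqref{eq:E} we arrive at
\[
\cS'\le-J-\tfrac12D_2+C+C\eps^{1/2}\D^{3/4}\le-\tfrac14\D+C.
\]

By Lemma~\ref{lem:logs}, $\D\ge y:=\eps e^{\cS/C}$. Thus $y'\le Cy-cy^2$, so that $y\le C/s$ and $\cS(s)\le C\log(C/\eps s)$. Since $\cS\ge-C$, the first bound in \eqref{eq:Dint} follows. The second follows from it by the Cauchy-Schwarz inequality on the intervals $[2^{-k-1}s_*,2^{-k}s_*]$.
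\end{proof}

\subsection{Estimates of the collision term}

The next lemma shows that, on the scale of $B$, the bump acts as a point mass and all other collisions are negligible.

\begin{lemma}\label{lem:point}
Let $4\eps^{1/8}\le\sigma\le\frac14$. Let $\varphi$ be smooth and equal on $B_\sigma$ to a linear combination of $1$, $v_i$ and $|v|^2$. If $|\nabla^j\varphi|\le N\jb v^{-1-j}$ for $j=1,2$, then
\[
\Big|\int Q(F,F)\varphi-\int F(v)\,\cL\varphi(v,0)\,dv\Big|\le CN\sigma^{-5}\eps^{9/8}\D^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\varrho=\eps^{1/8}$ and $\ell=\eps^{1/4}$. If $v,w\in B_\sigma$, then $K(z)(\nabla\varphi-\nabla\varphi_*)=0$ and $\cL\varphi=0$. We divide the remaining pairs in \eqref{eq:weak} into three groups.

\emph{Pairs with $|z|<\ell$.} Here $|v|,|w|\ge\sigma/2$ and $\Omega^{-1}|\nabla\varphi-\nabla\varphi_*|_K^2\le CN^2\ell\jb v^{-1}\jb w^{-1}$. We use the first double integral in \eqref{eq:weak}. By the Cauchy-Schwarz inequality, the contribution is at most
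\[
CN\ell^{1/2}\mu_{\sigma/2}D_2^{1/2}\le CN\sigma^{-2}\eps^{9/8}\D^{1/2}.
\]

\emph{Pairs with $|z|\ge\ell$ and $|v|,|w|\ge\varrho$.} Suppose $|w|\le|v|$. If $|z|\le\frac12\jb v$, then $|\cL\varphi|\le CN\jb v^{-3}|z|^{-1}$. Otherwise $|\cL\varphi|\le CN(\jb v^{-1}\jb w^{-3}+\jb v^{-2}\jb w^{-2})$. In both cases $|\cL\varphi|\le CN\ell^{-1}\jb v^{-1}\jb w^{-1}$. The contribution is at most $CN\ell^{-1}\mu_\varrho^2\le CN\eps^{5/4}$.

\emph{Pairs with $|w|<\varrho$ and $|v|\ge\sigma$, and their mirror images.} Here $|z|\ge c\sigma\jb v$ and $\nabla^3\varphi(w)=0$. Hence $|\cL\varphi|+|\nabla_w\cL\varphi|\le CN\sigma^{-3}\jb v^{-1}$. Replacing $w$ by $0$ and $\int_{B_\varrho}F$ by $1$ produces the main term. By \eqref{eq:mu}, the error is at most
\[
CN\sigma^{-3}\mu_\sigma(\varrho+\eps\varrho^{-2})\le CN\sigma^{-5}\eps^{9/8}.\qedhere
\]
\end{proof}

Small dissipation will force the bump to be Maxwellian through the following inequality, essentially contained in \cite{DV}.

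\begin{lemma}\label{lem:DV}
Let $U$ be a compactly supported probability density with finite Fisher information. Denote by $3\vartheta$ the trace of its covariance matrix $\Sigma$. If
\[
D_M:=\frac12\iint UU_*\,|z\times(\nabla\log U-\nabla\log U_*)|^2\le1,
\]
then $\int U\log U\le-\frac32\log(2\pi e\vartheta)+D_M$.
\end{lemma}

\begin{proof}
Assume $\Sigma$ diagonal, with entries $\Sigma_i$, and let $I_i=\int(\partial_iU)^2/U\ge\Sigma_i^{-1}$. The matrix $P(z)=|z|^2\Pi(z)$ satisfies $\nabla\cdot\nabla\cdot P=-6$ and $P*U\ge3\vartheta\Id-\Sigma$. Expanding the square, we get
\[
D_M\ge\sum_i(3\vartheta-\Sigma_i)I_i-6=\Big(3\vartheta\sum_i\Sigma_i^{-1}-9\Big)+\sum_i(3\vartheta-\Sigma_i)(I_i-\Sigma_i^{-1}).
\]
Both terms are nonnegative. The first is at most $1$, so $\Sigma_i\ge3\vartheta/10$ and $3\vartheta-\Sigma_i\ge3\vartheta/5$ for all $i$. Hence $3\vartheta\sum I_i\le9+5D_M$. We conclude by Stam's inequality \cite{St}, $\int U\log U\le\frac32\log\big(\sum I_i/(6\pi e)\big)$.
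\end{proof}

\section{Bootstrap argument and proof of the main theorems}

\subsection{The Maxwellian background}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $f=g+h+m(\M_\Theta-\M_T)$. By \eqref{eq:Theta}, $\|\M_\Theta-\M_T\|_{L^1}\le C|\Theta-T|/T\le Ct$. So Lemmas~\ref{lem:split} and~\ref{lem:L1} give \eqref{eq:main1} for $p=1$. For $t\le t_0$, the case $p=\infty$ follows in the same way from Lemma~\ref{lem:pointwise}.

For later times we use \cite[Theorem 1.1]{Xu}: a smooth, rapidly decaying solution with normalized mass, momentum and energy is bounded on $[\tau,\tau']$, for $\tau>0$, in terms of $\tau$, $\tau'$ and its initial entropy. Our solution has mass and temperature of order one and is bounded by $C$ at time $t_0/2$. Hence $F\le C$ on $[t_0,1]$. The difference $\phi=F-\M$ solves
\begin{equation}\label{eq:phi}
\partial_t\phi=A[F]:\nabla^2\phi+(F+\M)\phi+A[\phi]:\nabla^2\M,\qquad \|\phi\|_{L^1}\le Cm.
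\end{equation}
Since $|A[\phi]|\le C(\|\phi\|_{L^1}+\|\phi\|_{L^\infty})$ and $|\phi(t_0)|\le Cm$, the maximum principle gives $|\phi|\le Cm$ on $[t_0,1]$. This proves \eqref{eq:main1} for $p=\infty$, and for all $p$ by interpolation.

For $|v|\ge1$ and $t\le1$ we now have $|\phi|\le Cm$ and $F\le C$. By \eqref{eq:radial}, also $|A[\phi]|\le Cm$ and $|v|^2\lambda[F]\le C$ there. Hence $Cme^{Ct}e^{-|v|^2/3}$ is a barrier for $\pm\phi$ in this region, and
\begin{equation}\label{eq:tail}
|F-\M|\le Cme^{-|v|^2/3}\qquad\text{for }|v|\ge1,\ t\le1.
\end{equation}
Together with \eqref{eq:main1} for $p=2$, this gives the upper bound in \eqref{eq:main2}. The lower bound follows from $m=\int(F-\M)$ and the Cauchy-Schwarz inequality.

To prove \eqref{eq:main3}, we use \cite[Theorem 1.1]{CM}. It states that if $F_0$ has the mass, momentum and energy of $\M$, and $X=\|e^{\jb v^2/4}(F_0-\M)\|_{L^2}$ is small, then its solution satisfies $\|F(t)-\M\|_{L^2}\le CXe^{-\lambda t^{2/3}}$. By \eqref{eq:main1} and \eqref{eq:tail}, $|F(\frac12)-\M_{eq}|\le Cme^{-|v|^2/3}$. For small $m$, the result therefore applies to $F(\frac12)$ with $X\le Cm$, after a rescaling by factors $1+O(m)$.

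It remains to bound $f$ from below. Let $\chi_\varrho=\chi(\cdot/\varrho)$, with $\chi$ as in Section~\ref{sec:gen}, and let $T$ be small. By \eqref{eq:radial}, $A[F]$ and $\nabla a[F]$ are bounded by $C_\varrho$ on the support of $\nabla\chi_\varrho$. The mass of $H$ and of $m\M_T$ there is at most $C_\varrho mT$. Using Lemmas~\ref{lem:L1} and~\ref{lem:pointwise}, we find
\[
\frac d{dt}\int(H-m\M_T)\chi_\varrho=\int GH\chi_\varrho+O_\varrho(mT)=m\M(0)+O_\varrho(m\sqrt T).
\]
Also $|\int g\chi_\varrho|\le C\varrho^{3/2}mt$ by Lemma~\ref{lem:split}. Hence $\int f\chi_\varrho\ge mt\,(\M(0)-C\varrho^{3/2}-C_\varrho\sqrt T)$. We choose first $\varrho$ and then $T$ small.
\end{proof}

\subsection{The general background}

We return to the normalization of Section~\ref{sec:gen}.

\begin{lemma}\label{lem:close}
For a suitable absolute constant $\Lambda$ and small $\eps$, the bounds \eqref{eq:boot} hold on $[0,t_1]$.
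\end{lemma}

\begin{proof}
Let $s_*\le t_1$ be maximal such that \eqref{eq:boot} holds on $[0,s_*]$. Lemma~\ref{lem:point} applies with $\sigma=\frac14$ to $\varphi=W$, $\chi$ and $\chi v_i$. For these functions $|\cL\varphi(v,0)|\le C_*W(v)$, with $C_*$ independent of $\Lambda$. By \eqref{eq:Dint},
\[
\Big|\frac d{ds}\int F\varphi\Big|\le C_*\int WF+e(s),\qquad \int_0^{s_*}e\le C\eps^{9/8}L^{1/2}=o(\eps).
\]
Gronwall's lemma gives \eqref{eq:boot} on $[0,s_*]$ with a constant independent of $\Lambda$. Choosing $\Lambda$ larger than this constant forces $s_*=t_1$.
\end{proof}

From now on $\sigma=\eps^{1/100}$ and $\tau=\sigma^{3/2}$.

\begin{lemma}\label{lem:energy}
For $s_1\in[t_1-\tau,t_1]$ and $\varrho\in\{\sigma,2\sigma\}$, we have $\int_{B_\varrho}|v|^2F(s_1)=3\eps\,(1+O(\sigma))$.
\end{lemma}

\begin{proof}
Let $\varrho\in[\sigma/2,2\sigma]$. Fix a smooth $0\le\psi\le1$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Put $\Psi(x)=x_+^{2/3}\psi(x/\varrho^3)$ and
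\[
\varphi_s(v)=|v|^2-\Psi\Big(|v|^3-\frac3{4\pi}(s_1-s)\Big),\qquad 0\le s\le s_1.
\]
Then $\varphi_s=|v|^2$ on $B_\varrho$, and $|\nabla^j\varphi_s|\le C\sigma^{-4}\jb v^{-1-j}$ for $j=1,2$. By \eqref{eq:friction}, $\partial_s\varphi_s+\cL\varphi_s(v,0)=0$. Lemma~\ref{lem:point} and \eqref{eq:Dint} give
\[
\Big|\int F(s_1)\varphi_{s_1}-\int F_{in}\varphi_0\Big|\le C\sigma^{-9}\eps^{9/8}L^{1/2}\le\sigma\eps.
\]
The difference $\varphi_0-\Phi_1$ vanishes on $B_{1/2}$. It is $O(\sigma^2+\tau^{2/3})$ on $B_2$ and $O(\tau/|v|)$ outside $B_2$. So $|\varphi_0-\Phi_1|\le C\sigma W$, and $\int F_{in}\varphi_0=3\eps(1+O(\sigma))$ by the definition of $\theta$. Finally, $|v|^2\mathbf 1_{B_\varrho}\le\varphi_{s_1}\le|v|^2\mathbf 1_{B_{2\varrho}}$. The choices $\varrho=\sigma/2$, $\sigma$ and $2\sigma$ give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:Dint}, there is $s_0\in[t_1-\tau,t_1]$ with $\D(s_0)\le CL/\tau$. Let $0\le\zeta\le1$ be a cutoff, equal to $1$ on $B_\sigma$ and supported in $B_{2\sigma}$, with $|\nabla\zeta|\le C/\sigma$. Let $U$ be the normalization of $\zeta^2F(s_0)$ to unit mass.

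By \eqref{eq:boot} and \eqref{eq:mu}, $\zeta^2F(s_0)$ has mass $1+O(\eps\sigma^{-2})$ and momentum $O(\eps\sigma^{-2})$. Lemma~\ref{lem:energy} then shows that $U$ has temperature $\vartheta=\eps(1+O(\sigma))$. For $v,w\in B_{2\sigma}$ we have $|z|^2\Pi(z)\le C\sigma^3K_2(z)$. Therefore
\[
D_M\le C\sigma^3D_2(s_0)+C\sigma^2\int|\nabla\zeta|^2F(s_0)\le C\sigma^{3/2}L+C\eps\sigma^{-2}\le\sigma.
\]
Lemma~\ref{lem:DV} gives $\int U\log U\le-\frac32\log(2\pi e\eps)+C\sigma$. Removing the normalization costs $O(\eps\sigma^{-2}L)$. By \eqref{eq:E}, the region $|v|\ge\sigma$ contributes at most $C\cE_\sigma(s_0)\le\sigma$ in absolute value, both to $\cS(s_0)$ and to the entropy of $\zeta^2F(s_0)$. Together with Lemma~\ref{lem:entropy}, this yields
\[
\cS(t_1)\le\cS(s_0)+C\tau\le-\tfrac32\log(2\pi e\eps)-1+C\sigma.
\]
At time $t_1$, \eqref{eq:Eminus} and \eqref{eq:mu} now give $\int_{B_\sigma}F\log F\le-\frac32\log(2\pi e\eps)+C\sigma$. By Lemma~\ref{lem:energy},
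\[
\int_{B_\sigma}F\log\frac F{\M_\eps}=\int_{B_\sigma}F\log F+\frac32\log(2\pi\eps)\int_{B_\sigma}F+\frac1{2\eps}\int_{B_\sigma}|v|^2F\le C\sigma.
\]
Hence $\|F(t_1)\mathbf 1_{B_\sigma}-\M_\eps\|_{L^1}\le C\sigma^{1/2}$ by \eqref{eq:pinsker}. The mass of $F(t_1)$ in $2B\setminus B_\sigma$ is $O(\eps\sigma^{-2})$. Since $\sigma^{1/2}=\eps^{1/200}$, the theorem follows.
\end{proof}

\subsection{Atoms and the two regimes}

We first restate Theorem~\ref{thm:general} for sequences.

\begin{lemma}\label{lem:seq}
Consider a sequence of admissible data and of numbers $m,t>0$. Let $r=(3mt/4\pi)^{1/3}$ and $\bar\theta=\frac1{3m}\int\Phi_rF_{in}$. Suppose that
\[
\bar\theta=o(r^2),\qquad \int_{B_r}F_{in}=m(1+o(1)),\qquad \int_{B_r}wF_{in}=o\big(m\bar\theta^{1/2}\big).
\]
Then $\|F(t)-m\M_{\bar\theta}\|_{L^1(B_r)}=o(m)$.
\end{lemma}

\begin{proof}
Rescale to $m=r=1$. The mass of $F_{in}$ in $\{\frac12\le|w|\le2\}$ is $O(\bar\theta)$. By the intermediate value theorem, there is $r'\to1$ with $|B_{r'}|=t\int_{B_{r'}}F_{in}$. The mass of $B_{r'}$ tends to $1$, and its barycenter is $u=o(\bar\theta^{1/2})$. On $B_{1/2}$ we have $\Phi_{r'}(w-u)-\Phi_1(w)=|u|^2-2u\cdot w$, whose integral against $F_{in}$ is $o(\bar\theta)$. Outside $B_{1/2}$ we have $\Phi_{r'}(w-u)/\Phi_1(w)\to1$ uniformly. So the temperature attached to $B_{r'}$ is $\theta=\bar\theta(1+o(1))$, and Theorem~\ref{thm:general} applies.
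\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:atom}]
As $t\to0$, dominated convergence gives $T_\nu/r^2\to0$ and $\nu(\overline B_r)\to0$. For fixed $t$, the function $\Phi_r$ is bounded and continuous, so $\bar\theta\to T_\nu>0$ as $n\to\infty$. Moreover
\[
\limsup_n\Big|\int_{B_r}F^n_{in}-m\Big|\le\nu(\overline B_r),\qquad
\limsup_n\Big|\int_{B_r}wF^n_{in}\Big|\le\int_{\overline B_r}|w|\,d\nu\le\big(3mT_\nu\,\nu(\overline B_r)\big)^{1/2}.
\]
Lemma~\ref{lem:seq} thus applies along any sequence $t\to0$, provided $n$ is large enough in terms of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
We use \eqref{eq:split} with $H_{in}=m\rho_\delta$. By Lemma~\ref{lem:split}, it suffices to show that $\|H(t)-mP\|_{L^1}=o(m)$.

\emph{The case $\kappa\to\infty$.} Here $r\to0$ and $\delta+t=o(r^2)$. Dominated convergence gives
\[
\bar\theta=(\delta+\tfrac23t\Tr A_0)(1+o(1)).
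\]
The mass of $F_{in}$ in $B_r$ is $m+O(m\delta/r^2+r^3)$, and its momentum there is $O(m\delta/r+r^4)$. Since $r^3\simeq mt$, Lemma~\ref{lem:seq} applies. As $\int_{B_r}G\le Cmt$, we get $\|H(t)-mP\|_{L^1(B_r)}=o(m)$. The mass of $H$ outside $B_r$ is then $o(m)$ as well, because $\int H=m(1+O(t))$.

\emph{The case $\kappa\to0$.} Let $\ell^2=\delta+t$ and $\beta=t/\ell^2$. Passing to a subsequence, we may assume $\beta\to\beta_0\in[0,1]$. For $0\le s\le1$, let $U(s,y)=m^{-1}\ell^3H(ts,\ell y)$, and denote by $\tilde G$ and $\tilde A$ the values of $G$ and $A[G]$ at $(ts,\ell y)$. Then
\[
\partial_sU=\kappa\,Q(U,U)+\beta\,\nabla\cdot(\tilde A\nabla U-U\,\nabla\cdot\tilde A)+t\tilde GU,\qquad U(0)=\rho_{1-\beta}.
\]
By Lemma~\ref{lem:split}, $\tilde A$ is bounded, $|\nabla\tilde A|\le C\ell$, and $\tilde A\to A_0$ locally uniformly. Also $\tilde A\ge c\jb y^{-3}\Id$, because $G$ is bounded and has mass at least $c$ in a fixed ball. The mass of $U$ is $1+O(t)$, and its second moment is bounded by Gronwall's lemma. Put
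\[
\cH=\int U\log U,\qquad D=-\int Q(U,U)\log U,\qquad I=\int\jb y^{-3}\frac{|\nabla U|^2}U.
\]
Then $\cH\ge-C$ and $\cH'\le-\kappa D-c\beta I+Ct(\cH+C)$. As in Lemma~\ref{lem:logs},
\begin{equation}\label{eq:ui}
\int\jb y\,(U^{11/12}+U^{13/12})\le C(1+I)^{1/8},\qquad \cH\le C\log(2+I).
\end{equation}
If $\beta_0>0$, it follows as in Lemma~\ref{lem:entropy} that $\cH(s)\le C\log(2/s)$. If $\beta_0=0$, then $\cH(s)\le\int\rho\log\rho+o(1)$. In both cases $\int_0^1(\kappa D)^{1/2}\le C$. For $\varphi\in C_c^\infty$, \eqref{eq:weak} gives
\[
\int_0^1\kappa\Big|\int Q(U,U)\varphi\Big|\,ds\le C_\varphi\,\kappa^{1/2}\int_0^1(\kappa D)^{1/2}\to0.
\]
Hence $U(s)$ converges weakly, uniformly in $s$, to the solution $U_0(s)=\rho_{1-\beta_0}*\cN_{2s\beta_0A_0}$ of the limiting heat equation. Here a density with zero variance is read as the Dirac mass.

We claim that $\limsup\cH(1)\le\int U_0(1)\log U_0(1)$. This has already been shown if $\beta_0=0$. If $\beta_0>0$, fix a small $\tau>0$ and choose times $s\in[1-\tau,1]$ with $I(s)\le C/\tau$. Along a subsequence, $s\to s_0$ and $U(s)\to U_0(s_0)$ strongly in $L^1$. By \eqref{eq:ui}, the entropies converge too. Since $\cH(1)\le\cH(s)+o(1)$, the claim follows as $\tau\to0$.

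Finally, at $s=1$ and with $V=\frac12(U+U_0)$, \eqref{eq:pinsker} gives
\[
c\|U-U_0\|_{L^1}^2\le\int U\log U+\int U_0\log U_0-2\int V\log V.
\]
The right-hand side tends to zero, by the claim and the weak lower semicontinuity of the entropy under a second moment bound. The rescaled profile $\ell^3P(\ell y)=\rho_{1-\beta}*\cN_{2\beta A_0}$ also converges to $U_0(1)$ in $L^1$, which completes the proof.
\end{proof}

\end{document}
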